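\documentclass{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\def\H{{\mathbb H}}
\def\R{{\mathbb R}}
\def\M{{\mathcal M}}
\def\LL{{\mathcal L}}
\newcommand{\Mob}{\text{\upshape M\"ob}}
\newcommand{\dist}{\operatorname{dist}}

\title[Thurston's boundary: a short proof]{Thurston's boundary of infinite-dimensional Teichm\"uller spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of \v Sari\'c's theorem that, for the uniform weak* topology on geodesic currents, the Teichm\"uller space of a complete hyperbolic surface $X_0$ has the projective bounded measured laminations on $X_0$ as its boundary. The proof rests on one estimate: on nested boxes of geodesics, a measured lamination and the Liouville current of its earthquake bound each other up to an additive constant that depends only on the boxes.
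\end{abstract}

\maketitle

\section{Introduction}

Let $X_0=\H/\Gamma$ be a complete oriented hyperbolic surface without border, of finite or infinite area. Each point of the Teichm\"uller space $T(X_0)$ determines a measure on the geodesics of $\H$, its {\it Liouville current}. For closed surfaces, Bonahon \cite{Bo} showed that these currents degenerate projectively to measured laminations, and so recovered Thurston's compactification \cite{FLP}. \v Sari\'c \cite{S1} extended this to all $X_0$ using a H\"older topology. In \cite{S3} he obtained the same boundary from the simpler uniform weak* topology of \cite{MS}, and that preprint developed into the paper of Bonahon and \v Sari\'c \cite{BS}. Our purpose is to give a short proof of the theorems of \cite{S3}.

Let $G=S^1\times S^1-diag$ be the space of oriented geodesics of $\H$, and let $\Mob$ be the group of orientation preserving isometries of $\H$. We write $[a,b]$ for the counterclockwise arc from $a$ to $b$, and $\overline{ab}$ for the geodesic with these endpoints. Four distinct points $a,b,c,d$ in counterclockwise order define a {\it box} $Q=[a,b]\times[c,d]\subset G$. The {\it Liouville measure} $L$ is the $\Mob$-invariant measure on $G$ with
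$$
L(Q)=\log\frac{(c-a)(d-b)}{(c-b)(d-a)}.
$$
A {\it geodesic current} is a positive Radon measure $\alpha$ on $G$. It is {\it bounded} if
$$
\|\alpha\|=\sup_{L(Q)=\log 2}\alpha(Q)<\infty .
$$
For a homeomorphism $h$ of $S^1$ put $h^*\alpha(A)=\alpha(hA)$. The space $\M$ of bounded currents carries the {\it uniform weak* topology}, defined by the seminorms
$$
\|\mu\|_f=\sup_{\gamma\in\Mob}\Big|\int_G f\,d(\gamma^*\mu)\Big|,\qquad f\in C_c(G).
$$
Its projectivization $P\M=(\M-\{0\})/\R_+$ has the quotient topology. Points of $T(X_0)$ are quasisymmetric maps $h$ of $S^1$, and the {\it Liouville map} is $\LL(h)=h^*L$.

\begin{mainthm}\label{thm:1}
The Liouville map $\LL:T(X_0)\to\M$ is a homeomorphism onto a closed subset. Its projectivization $P\LL:T(X_0)\to P\M$ is a homeomorphism onto its image. The boundary of this image, that is, its closure minus itself, is the space $PML_{bdd}(X_0)$ of projective bounded measured laminations. Unless $X_0$ is the thrice-punctured sphere, $\LL(T(X_0))$ is unbounded and $P\LL(T(X_0))$ is not closed.
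\end{mainthm}

\begin{remark*}
The exception is necessary, since the Teichm\"uller space of the thrice-punctured sphere is a point.
\end{remark*}

The difficulty is to reach every lamination from $T(X_0)$. This is done along earthquake paths. Let $E^\beta:S^1\to S^1$ denote the boundary map of the left earthquake with measure $\beta$.

\begin{mainthm}\label{thm:2}
If $\beta\in ML_{bdd}(X_0)$, then $\frac1t(E^{t\beta})^*L\to\beta$ in the uniform weak* topology as $t\to\infty$.
\end{mainthm}

The argument also shows that the boundary is natural.

\begin{mainthm}\label{thm:3}
The action of the quasiconformal mapping class group $MCG_{qc}(X_0)$ on $T(X_0)$ extends to an action by homeomorphisms on $T(X_0)\cup PML_{bdd}(X_0)$.
\end{mainthm}

In \cite{S3}, Theorem \ref{thm:2} is proved by differentiating a cross-ratio with respect to the endpoints of a leaf in eight configurations. The lamination is then cut into as many as six pieces, and the pieces are followed through three cases for each of two bounds. According to the introduction of \cite{BS}, the main technical steps there are those of \cite{S3}. We replace this analysis by Lemma \ref{lem:fund}: if a box $Q$ lies in the interior of a box $Q'$, then
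$$
L(E^\beta Q)\le\beta(Q')+C,\qquad \beta(Q)\le L(E^\beta Q')+C,
$$
with $C$ {\it independent of $\beta$}. The first inequality comes from the triangle inequality in $\H$. The second holds because, in a suitable coordinate, a leaf of weight $m$ contracts an interval by the factor $e^{-m}$. No leaf is moved and the lamination is not decomposed. We also prove the embedding statement and Theorem \ref{thm:3} from a single lemma on changing the base point.

Several ideas are borrowed. The use of earthquakes and of slightly perturbed boxes, the monotonicity in Lemma \ref{lem:mono}, and the rescaling argument in \S\ref{sec:paths} all appear in \cite{S3}; for rescaling see also \cite{S2}. Proposition \ref{prop:lam} is Bonahon's argument. Bounding the stretch of a segment by its transverse measure is classical (cf. \cite{Ke}). The closest earlier estimates we know compare Thurston's norm with cross-ratio distortion up to multiplicative constants \cite{GHL}, \cite{Hu}. Apart from elementary geometry and measure theory, we quote only the standard facts (T1), (T2), (E1), (E2) below. None of them describes the limit of $E^{t\beta}$ as $t\to\infty$.

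\section{Teichm\"uller spaces and quasisymmetric maps}

For $Q=[a,b]\times[c,d]$ put $Q^\perp=[b,c]\times[d,a]$, and let $D$ be the distance between $\overline{bc}$ and $\overline{da}$. Computing with the box $[1,e^D]\times[-e^D,-1]$ of the upper half-plane gives
\begin{gather}
e^{-L(Q)}+e^{-L(Q^\perp)}=1,\label{eq:perp}\\
L(Q)=2\log\cosh(D/2)\le D.\label{eq:dist}
\end{gather}
The boxes with $L(Q)=\log2$ are the M\"obius images of $Q^*=[1,i]\times[-1,-i]$.

All homeomorphisms of $S^1$ are assumed to preserve orientation. One is {\it normalized} if it fixes $1$, $i$ and $-1$, and any $h$ can be normalized by post-composing with a unique element of $\Mob$. Set
$$
M(h)=\|h^*L\|=\sup_{\gamma\in\Mob}L(h\gamma Q^*).
$$
By (\ref{eq:perp}), $M(h)\ge\log2$. As usual, $T(X_0)$ is identified with the set of normalized quasisymmetric maps $h$ such that $h\Gamma h^{-1}\subset\Mob$. We use two classical facts (\cite{BA}, \cite{DE}; see also \cite{GL}).

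\begin{itemize}
\item[(T1)] The quasisymmetric maps form a group, and they are the homeomorphisms with $M(h)<\infty$. For each $R$, the normalized homeomorphisms with $M(h)\le R$ form a compact set for uniform convergence.
\item[(T2)] A sequence $h_n$ converges to $h$ in the Teichm\"uller metric of $T(X_0)$ if and only if $M(h_nh^{-1})\to\log2$. In particular, $M(h)=\log2$ only for $h\in\Mob$.
\end{itemize}

\section{Measured laminations and their earthquakes}\label{sec:earth}

A {\it measured lamination} is a current $\beta$, invariant under reversal of orientation, whose support contains no two crossing geodesics. The geodesics in the support are its {\it leaves}, and $\beta([a,b]\times[c,d])$ is the transverse measure of the leaves joining $[a,b]$ to $[c,d]$. Let $ML_{bdd}(X_0)$ be the set of bounded $\Gamma$-invariant measured laminations. The norm $\|\beta\|$ is comparable to Thurston's norm, the supremum of the measures of unit segments. Indeed, the geodesics of a box all meet one segment, and those meeting a segment are covered by finitely many boxes.

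We only compute with {\it finite} laminations, which have finitely many weighted leaves. The closures in $\H$ of the complementary regions of such a lamination are called {\it plates}. A plate is the convex hull of its ideal points. The left earthquake assigns to each plate $A$ an isometry $E_A\in\Mob$ according to the following rule.

\begin{quote}
If $A$ and $B$ are adjacent along a leaf of weight $m$, then $E_A^{-1}E_B$ is the translation of length $m$ along this leaf that moves the arc of $S^1$ on the side of $B$ counterclockwise.
\end{quote}

The homeomorphism $E^\beta$ agrees with $E_A$ at the ideal points of $A$. For general laminations we use two facts.

\begin{itemize}
\item[(E1)] Every bounded measured lamination $\beta$ is the measure of a left earthquake. Its boundary map $E^\beta$ is quasisymmetric, and is unique up to post-composition with $\Mob$ (\cite{Th}, \cite{GHL}, \cite[Theorem 1]{S2}).
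\item[(E2)] If measured laminations $\beta_n$ converge weak* to $\beta$ and $\sup_n\|\beta_n\|<\infty$, then $E^{\beta_n}\to E^\beta$ pointwise after suitable post-compositions with $\Mob$ (\cite[Lemma 3.2]{S2}). Hence $L(E^{\beta_n}Q)\to L(E^\beta Q)$ for every box $Q$.
\end{itemize}

We take $E^\beta$ to be normalized unless we say otherwise. By uniqueness, $E^\beta\gamma$ and $E^{\gamma^*\beta}$ differ by post-composition with $\Mob$ for every $\gamma\in\Mob$. In particular, $E^\beta\in T(X_0)$ when $\beta\in ML_{bdd}(X_0)$.

\section{Geodesic currents and the uniform weak* topology}

A compact set $K\subset G$ is covered by a finite number $N_K$ of M\"obius images of $Q^*$, so
\begin{equation}\label{eq:NK}
\alpha(\gamma K)\le N_K\|\alpha\|\qquad(\gamma\in\Mob).
\end{equation}
Conversely, $\|\alpha\|\le\|\alpha\|_f$ if $f\ge\chi_{Q^*}$. Thus a current is bounded exactly when all its seminorms are finite, and $\|\cdot\|$ is locally bounded on $\M$. With (\ref{eq:NK}), this shows that countably many $f$ define the topology. So $\M$ is metrizable (cf. \cite[Lemma 4]{BS}) and we may argue with sequences. By definition,
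\begin{equation}\label{eq:crit}
\alpha_n\to\alpha\text{ in }\M\iff
\gamma_n^*(\alpha_n-\alpha)\to0\text{ weak* for every sequence }\gamma_n\in\Mob.
\end{equation}

Over the open set where $\int f\,d\alpha>0$, the map $[\alpha]\mapsto\alpha/\int f\,d\alpha$ is a continuous section of the projection to $P\M$. Hence $P\M$ is locally metrizable, and $[\alpha_n]\to[\alpha]$ if and only if $s_n\alpha_n\to\alpha$ for some $s_n>0$.

We write $Q\Subset Q'$ when the box $Q$ lies in the interior of the box $Q'$. If $\alpha_n\to\alpha$ weak* and $Q\Subset Q'$, then
\begin{equation}\label{eq:port}
\limsup_n\alpha_n(Q)\le\alpha(Q)\le\liminf_n\alpha_n(Q').
\end{equation}
Finally, if homeomorphisms $k_n$ converge uniformly to a homeomorphism $k$, then $k_n^*L\to k^*L$ weak*. This is because $f\circ k_n^{-1}\to f\circ k^{-1}$ uniformly, with supports in a fixed compact set.

\section{The Liouville map is an embedding}

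The next lemma lets us move any point of $T(X_0)$ to the identity.

\begin{lemma}\label{lem:base}
If $g$ is quasisymmetric, then $g^*$ is a homeomorphism of $\M$.
\end{lemma}

\begin{proof}
Fix $f\in C_c(G)$. For $\gamma\in\Mob$ write $g\gamma=\delta k$, with $\delta\in\Mob$ and $k$ normalized. Then $M(k)=M(g)$ and
$$
\int f\,d(\gamma^*g^*\mu)=\int f\circ k^{-1}\,d(\delta^*\mu).
$$
By (T1), the functions $f\circ k^{-1}$ that occur are supported in one compact set $K$ and form a precompact family in the supremum norm. Given $\epsilon>0$, choose an $\epsilon$-net $f_1,\dots,f_r$ in this family. By (\ref{eq:NK}),
$$
\|g^*\alpha-g^*\alpha'\|_f\le\max_j\|\alpha-\alpha'\|_{f_j}+\epsilon N_K(\|\alpha\|+\|\alpha'\|).
$$
Taking $\alpha'=0$ shows that $g^*\M\subset\M$. Since convergent sequences are bounded, the inequality also shows that $g^*$ is continuous. The same applies to $g^{-1}$.
\end{proof}

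\begin{theorem}\label{thm:emb}
The map $\LL:T(X_0)\to\M$ is a homeomorphism onto a closed subset.
\end{theorem}

\begin{proof}
For normalized $h$, the $h^*L$-measure of a box with vertices $1,i,-1,x$ determines $h(x)$. So $\LL$ is injective.

Let $h_n,h\in T(X_0)$ and put $u_n=h_nh^{-1}$, so that $\LL(h_n)=h^*(u_n^*L)$. By Lemma \ref{lem:base} and (T2), continuity of $\LL$ and of its inverse amounts to
$$
M(u_n)\to\log2\iff u_n^*L\to L\text{ in }\M.
$$
Assume the left side. Given $\gamma_n\in\Mob$, let $k_n$ be the normalization of $u_n\gamma_n$. By (T1) the $k_n$ lie in a compact set. Any limit point $k$ has $M(k)=\log2$, so it is the identity. Hence $\gamma_n^*u_n^*L=k_n^*L\to L$ weak*, and (\ref{eq:crit}) gives the right side. Conversely, assume the right side and choose $\gamma_n$ with $L(u_n\gamma_nQ^*)\ge M(u_n)-1/n$. Then (\ref{eq:crit}) and (\ref{eq:port}) give $\limsup M(u_n)\le L(Q^*)=\log2$.

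Now suppose that $\LL(h_n)\to\alpha$. The numbers $M(h_n)=\|\LL(h_n)\|$ are bounded, so a subsequence of $h_n$ converges uniformly to a normalized quasisymmetric map $h$, and $\alpha=h^*L$. For $\gamma\in\Gamma$, the homeomorphism $h\gamma h^{-1}$ is a limit of M\"obius maps, hence M\"obius. Thus $h\in T(X_0)$, and the image is closed.
\end{proof}

\section{The fundamental estimate}

\begin{lemma}\label{lem:fund}
For boxes $Q\Subset Q'$ there is a constant $C=C(Q,Q')$ such that every bounded measured lamination $\beta$ satisfies
\begin{align}
L(E^\beta Q)&\le\beta(Q')+C,\label{eq:upper}\\
\beta(Q)&\le L(E^\beta Q')+C.\label{eq:lower}
\end{align}
\end{lemma}

\begin{remark}
Neither inequality holds with $Q'=Q=[a,b]\times[c,d]$. Take one heavy leaf, just outside $Q$ and close to $\overline{ac}$ for (\ref{eq:upper}), and equal to $\overline{bd}$ for (\ref{eq:lower}).
\end{remark}

Both inequalities use the fact that, seen from any plate, a left earthquake moves the circle counterclockwise.

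\begin{lemma}\label{lem:mono}
Let $\beta$ be finite and $h=E^\beta$. If $x$ is an ideal point of a plate $A$, then $E_A([x,z])\subset h([x,z])$ for every $z\ne x$.
\end{lemma}

\begin{proof}
We may assume $E_A=id$, so that $h$ fixes the ideal points of $A$. If $z$ is one of them, there is nothing to prove. Otherwise, the leaves separating $A$ from $z$ cut off open arcs $I_1\supset\dots\supset I_k\ni z$, with $x\notin I_1$. We have $h(z)=T_1\cdots T_k(z)$, where $T_j$ moves the points of $I_j$ counterclockwise within $I_j$. So $h(z)$ comes after $z$ in $I_1$, and $[x,z]\subset[x,h(z)]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fund}]
Write $Q=[a,b]\times[c,d]$ and $Q'=[a',b']\times[c',d']$. The counterclockwise order of the vertices is
$$
a',\ a,\ b,\ b',\ c',\ c,\ d,\ d'.
$$
Put $h=E^\beta$. Until the last step we assume that $\beta$ is finite.

\vskip .2 cm

\noindent{\bf The upper bound (\ref{eq:upper}).}
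Independently of $\beta$, fix points $p\in\overline{a'a}$ and $q\in\overline{c'c}$, and a geodesic segment $\sigma$ from $\overline{d'a'}$ to $\overline{b'c'}$. Let $\Delta$ be the diameter of $\sigma\cup\{p,q\}$.

The segment $\sigma$ runs through successively adjacent plates $A_0,\dots,A_N$, where $N\ge0$. By convexity, $A_0$ has an ideal point in $[d',a']$ and $A_N$ has one in $[b',c']$. Let $B$ be the first plate in the list with an ideal point in $[b',c']$. Let $A$ be the last plate, up to and including $B$, with an ideal point in $[d',a']$.

By these choices, a leaf crossed by $\sigma$ between $A$ and $B$ has no endpoint in $[d',a']\cup[b',c']$. Since it meets the ideal quadrilateral $a'b'c'd'$, it joins $[a',b']$ to $[c',d']$. These leaves therefore have total weight at most $\beta(Q')$.

Pick $p'\in\sigma\cap A$ and $q'\in\sigma\cap B$. The earthquake maps the pieces of $\sigma$ between $p'$ and $q'$ isometrically, and at a leaf of weight $m$ it jumps a distance $m$. Hence $\dist(E_Ap',E_Bq')\le\Delta+\beta(Q')$, and so
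$$
\dist(E_Ap,E_Bq)\le3\Delta+\beta(Q').
$$
By Lemma \ref{lem:mono},
$$
E_A([a',a])\subset h([d,a]),\qquad E_B([c',c])\subset h([b,c]).
$$
So the segment from $E_Ap$ to $E_Bq$ meets both $\overline{h(d)h(a)}$ and $\overline{h(b)h(c)}$. Now (\ref{eq:dist}) gives $L(hQ)\le3\Delta+\beta(Q')$.

\vskip .2 cm

\noindent{\bf The lower bound (\ref{eq:lower}).}
We may assume that $m=\beta(Q)>0$. Use a fixed upper half-plane coordinate in which $b=\infty$. List the leaves in $Q$ as $\overline{x_jy_j}$, with weights $m_j$, for $j=1,\dots,n$, so that
$$
b'<c\le y_n\le\dots\le y_1\le d<d'<a\le x_1\le\dots\le x_n\le\infty.
$$
Let $A$ be the plate adjacent to the first leaf on the side of $[d,a]$. Let $B$ be the plate adjacent to the last leaf on the side of $[b,c]$. The leaves separating $A$ from $B$ are exactly those listed. Post-composing so that $E_A=id$, we have $E_B=T_1\cdots T_n$, where $T_j$ is the translation of length $m_j$ from $x_j$ towards $y_j$.

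For real $z\le y_j$ we have $z\le T_j(z)\le y_j$ and
$$
T_j'(z)=e^{-m_j}\Big(\frac{x_j-T_j(z)}{x_j-z}\Big)^2\le e^{-m_j},
$$
where the fraction is read as $1$ if $x_j=\infty$. Therefore $E_B$ maps $(-\infty,y_n]$ into $(-\infty,y_1]$, with derivative at most $e^{-m}$. The points $u=E_B(b')$ and $v=E_B(y_n)$ thus satisfy
$$
u<v\le d,\qquad v-u\le e^{-m}(d-b').
$$

The arc $h([x_1,b'])$ begins at $x_1$, and it contains $u$ by Lemma \ref{lem:mono} applied to $B$ and $x_n$. The arc $h([y_n,d'])$ begins at $v$, and it contains $d'$ by Lemma \ref{lem:mono} applied to $A$ and $y_1$. Hence $hQ'$ contains the box $[\infty,u]\times[v,d']$, and
$$
L(hQ')\ge\log\frac{d'-u}{v-u}\ge m+\log\frac{d'-d}{d-b'}.
$$
The last term does not depend on $\beta$.

\vskip .2 cm

\noindent{\bf General laminations.}
Let $\beta_n\to\beta$ be as in (E2), and suppose that the $\beta_n$ satisfy the lemma with common constants. Choose $Q\Subset Q_1\Subset Q'$. By (E2) and (\ref{eq:port}),
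\begin{gather*}
L(E^\beta Q)\le\limsup_n\beta_n(Q')+C(Q,Q')\le\beta(Q')+C(Q,Q'),\\
\beta(Q)\le\liminf_n\beta_n(Q_1)\le L(E^\beta Q')+C(Q_1,Q').
\end{gather*}
So $\beta$ satisfies the lemma, with constants that again depend only on the boxes.

We apply this twice. A lamination with compact support in $G$ is a weak* limit of finite laminations of the same total mass: divide the leaves into finitely many small Borel sets, and concentrate the mass of each set on one of its leaves. Next, any bounded $\beta$ is the weak* limit of its restrictions to the leaves meeting larger and larger closed disks. In both approximations the norms stay bounded.
\end{proof}

\section{Earthquake paths and Thurston's boundary}\label{sec:paths}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $t_n\to\infty$ and $\gamma_n\in\Mob$, and put
$$
\beta_n=\gamma_n^*\beta,\qquad
\alpha_n=\frac1{t_n}\gamma_n^*(E^{t_n\beta})^*L=\frac1{t_n}(E^{t_n\beta_n})^*L.
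$$
By (\ref{eq:crit}), it suffices to show that $\alpha_n-\beta_n\to0$ weak*. For $Q\Subset Q'$, Lemma \ref{lem:fund} applied to $t_n\beta_n$ gives
$$
\alpha_n(Q)\le\beta_n(Q')+C/t_n,\qquad\beta_n(Q)\le\alpha_n(Q')+C/t_n.
$$
By (\ref{eq:NK}) the $\beta_n$ are uniformly bounded on compact sets, and therefore so are the $\alpha_n$. Every subsequence thus has a further subsequence along which $\alpha_n\to\alpha_\infty$ and $\beta_n\to\beta_\infty$ weak*. For $Q\Subset Q_1\Subset Q'$, (\ref{eq:port}) yields
$$
\alpha_\infty(Q)\le\liminf_n\alpha_n(Q_1)\le\limsup_n\beta_n(Q')\le\beta_\infty(Q').
$$
Shrinking $Q'$ to $Q$, we get $\alpha_\infty(Q)\le\beta_\infty(Q)$. The reverse inequality follows in the same way. Two Radon measures on $G$ that agree on all boxes are equal, so $\alpha_\infty=\beta_\infty$.
\end{proof}

In the other direction we have the following.

\begin{proposition}\label{prop:lam}
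If $h_n\in T(X_0)$, $s_n\to0$ and $s_n\LL(h_n)\to\alpha$ in $\M$, then $\alpha\in ML_{bdd}(X_0)$.
\end{proposition}

\begin{proof}
The bounded current $\alpha$ inherits invariance under $\Gamma$ and under reversal of orientation. Suppose that two geodesics of its support cross. Then there is a box $Q$ such that the interiors of $Q$ and $Q^\perp$ both have positive $\alpha$-measure. So $L(h_nQ)$ and $L(h_nQ^\perp)$ both tend to infinity, which contradicts (\ref{eq:perp}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The first assertion is Theorem \ref{thm:emb}, and it shows that $P\LL$ is continuous. If $\LL(h')=s\LL(h)$, then (\ref{eq:perp}) for the box $h'h^{-1}Q^*$ reads $2\cdot2^{-s}=1$. Hence $s=1$, and $P\LL$ is injective. Its image is disjoint from $PML_{bdd}(X_0)$, because Liouville currents have full support.

Suppose that $P\LL(h_n)\to[\alpha]$, say $s_n\LL(h_n)\to\alpha$. The $s_n$ are bounded, since $s_n\log2\le\|s_n\LL(h_n)\|$. Consider any subsequence along which $s_n\to s$.
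\begin{itemize}
\item If $s=0$, then $[\alpha]\in PML_{bdd}(X_0)$ by Proposition \ref{prop:lam}.
\item If $s>0$, then $\LL(h_n)\to\alpha/s$. By Theorem \ref{thm:emb}, the subsequence $h_n$ converges in $T(X_0)$ to a point $h$ with $P\LL(h)=[\alpha]$.
\end{itemize}
When $[\alpha]$ is in the image, only the second case can occur, and $h$ is determined by $[\alpha]$. So the inverse of $P\LL$ is continuous. When $[\alpha]$ is not in the image, only the first case can occur. So the boundary is contained in $PML_{bdd}(X_0)$, and by Theorem \ref{thm:2} it is all of $PML_{bdd}(X_0)$.

By Theorem \ref{thm:2}, the last assertion holds as soon as $ML_{bdd}(X_0)\ne\{0\}$. Any $\Gamma$-invariant family of geodesics lying a definite distance apart gives a bounded lamination, with unit weights. If $X_0$ has a simple closed geodesic, take its lifts. Otherwise $X_0$ is the disk, the punctured disk or the thrice-punctured sphere. In the first two cases we may assume $\Gamma\subset\langle z\mapsto z+1\rangle$, and we take the geodesics from $n$ to $n+\frac12$ for $n\in\mathbb Z$.
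\end{proof}

\section{The action of the quasiconformal mapping class group}

An element of $MCG_{qc}(X_0)$ is represented by a quasisymmetric map $g$ with $g\Gamma g^{-1}=\Gamma$. It sends $h\in T(X_0)$ to the normalization of $hg^{-1}$. By Theorem \ref{thm:1}, we regard $T(X_0)\cup PML_{bdd}(X_0)$ as the closure of $P\LL(T(X_0))$ in $P\M$.

\begin{proof}[Proof of Theorem \ref{thm:3}]
We have $(hg^{-1})^*L=(g^{-1})^*\LL(h)$. By Lemma \ref{lem:base}, $(g^{-1})^*$ is a homeomorphism of $\M$. It commutes with scaling, so it induces a homeomorphism of $P\M$. This homeomorphism preserves $P\LL(T(X_0))$, where it agrees with the given action, and hence it preserves the closure. By density, the extensions depend only on the mapping classes and satisfy the group law.
\end{proof}

\end{document}
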